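\documentclass[reprint,onecolumn,nofootinbib,prd,amssymb]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rem}[1]{\vspace{0.2cm}\noindent{\bf #1}}

\begin{document}

\title{Causal and well-posed relativistic Hall-Vinen-Bekarevich-Khalatnikov hydrodynamics with a non-convex vortex energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Relativistic Hall-Vinen-Bekarevich-Khalatnikov (HVBK) hydrodynamics propagates signals with unbounded speed. Vortex inertia alone does not make it hyperbolic, because the energy of a vortex array is linear or concave in the vorticity. We construct a finite-temperature theory that keeps this energy, all three mutual friction coefficients, viscosity and thermal conduction. It obeys the second law exactly. It is symmetric hyperbolic and causal with no restriction on the vorticity or on the strength of the friction. Its Cauchy problem is locally well posed, also when gravity is dynamical. The differences from the HVBK equations are given explicitly. We also prove a sufficient condition for the Lyapunov stability of rigid rotation, which can be met although the vortex energy is not convex.
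\end{abstract}

\maketitle

\section{Introduction}

A rotating superfluid is threaded by quantized vortex lines. On scales much larger than their spacing it is described by the Hall-Vinen-Bekarevich-Khalatnikov (HVBK) equations \cite{hv56,bk61}, which include the tension of the lines and their friction against the normal component. Neutron stars call for a relativistic version of this theory. Zero-temperature versions were proposed in Refs.~\cite{lk82,cl95}. Gusakov \cite{g16} derived the dissipative finite-temperature equations, recalled in Appendix~\ref{appHVBK}. Extensions and related formulations can be found in Refs.~\cite{gd16,awv16,rw20}.

The equations of Ref.~\cite{g16} are covariant but not causal. Their viscous terms are parabolic, and their Kelvin waves have $\omega\propto k^2$ at all wave numbers. Causal descriptions of viscous superfluids have been developed in Refs.~\cite{gah22,hs24}. The closest work to ours is that of Feng, Most and Gavassino \cite{fmg26}. They gave the lines inertia as well as tension, treated an ordered array by analogy with force-free electrodynamics, and coupled it to a two-current Carter fluid. They obtained necessary and sufficient conditions for causality and strong hyperbolicity of that system and solved it numerically. They also showed that the usual dissipative models without tension are generically ill posed.

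The HVBK vortex energy presents a further obstacle. Suppose that an array with inertia is described by its vorticity alone, with energy density $\varepsilon_{\rm v}(H)$ and tension parameter $\lambda=m\varepsilon_{\rm v}'$. Here $H$ is the magnitude of the vorticity and $m$ is the particle mass. In planar motion the array is a barotropic fluid with conserved density $H$. Its compression waves have the squared speed
\begin{equation}
l\equiv\frac{H\varepsilon_{\rm v}''}{\varepsilon_{\rm v}'}=\frac{\partial\ln\lambda}{\partial\ln H}.
\label{ldef}
\end{equation}
The Magnus and drag forces contain no derivatives, so they do not change this characteristic speed. In HVBK theory $\lambda\propto\ln(b/a)$, where $a$ is the core radius and $b\propto H^{-1/2}$ is the intervortex distance. Hence $l=-1/[2\ln(b/a)]<0$, and short waves grow at a rate proportional to $k$. If the logarithm is treated as a constant, then $l=0$ and the array is a pressureless dust, which is not strongly hyperbolic. A model of this kind therefore needs an energy different from the HVBK one.

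The purpose of this paper is to obtain a causal counterpart of the complete theory of Ref.~\cite{g16}, including its vortex energy. The result has the following properties.

(i) Any tension with $\lambda>0$ and $l<1$ is allowed. It may depend on temperature, chemical potentials and counterflow.

(ii) Hyperbolicity imposes no condition on the vorticity tensor or on the friction coefficients. In particular, the vorticity may vanish.

(iii) The equations are symmetric hyperbolic, which gives a local existence theorem, with or without dynamical gravity.

(iv) Longitudinal friction, shear viscosity, thermal conduction and all bulk viscosities are included, with an exact entropy law.

(v) Rigid rotation is stable at all wavelengths under explicit conditions that admit $l\le0$.

Several tools are borrowed. The electromagnetic analogy for vorticity is used in Refs.~\cite{cl95,g16,fmg26}. Removing a square root from a Lagrangian with an auxiliary field is familiar from string theory \cite{bdh76}. Making such a field dynamical to gain hyperbolicity is the idea of Favrie and Gavrilyuk \cite{fg17}. We regularize the friction law as electron inertia regularizes Ohm's law in a plasma. The viscous sector is of the divergence type of Geroch and Lindblom \cite{gl90}. The stability argument uses the entropy functional of Refs.~\cite{hl83,gav22}.

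Section~\ref{secfluid} puts two-fluid hydrodynamics with external sources into symmetric form. Section~\ref{secvort} adds the vortices and compares the result with HVBK theory. Section~\ref{secstab} treats stability, and Sec.~\ref{secconcl} sums up. Appendices~\ref{appvisc}--\ref{appvar} complete the proofs.

We use $c=\hbar=k_{\rm B}=1$ and signature $(-+++)$. The exterior derivative is $\dd$, so that $(\dd p)_{\mu\nu}=\nabla_\mu p_\nu-\nabla_\nu p_\mu$. The symbol $\delta$ denotes a variation at fixed metric. All constitutive functions are smooth.

\section{Two-fluid hydrodynamics with external sources}
\label{secfluid}

\subsection{General equations}
\label{secgen}

Let $u^\mu$ be the four-velocity of the normal component, $\perp^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$, and $T>0$ the temperature. The superfluid momentum per particle is $p_\mu=\mu u_\mu+w_\mu$, where $\mu>0$ is the chemical potential and $u\cdot w=0$. We allow further conserved species that move with $u^\mu$, such as protons. They have densities $n_a$ and chemical potentials $\mu_a=Tz_a$, and $a$ is summed over. The pressure also depends on a scalar $\varphi$, which will describe the vortex array:
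\begin{equation}
\delta P=\sigma\,\delta T+n\,\delta\mu-\frac Y2\,\delta(w^2)+P_a\,\delta z_a+P_\varphi\,\delta\varphi,
\qquad \sigma\equiv S+z_an_a,\quad P_a\equiv Tn_a .
\label{dP}
\end{equation}
Here $S$ and $n$ are the entropy and number densities, and $Y$ is the relativistic superfluid density. The currents have their standard form \cite{g16},
\begin{align}
j^\mu&=nu^\mu+Yw^\mu,\qquad S^\mu=Su^\mu,\nonumber\\
T_{\rm fl}^{\mu\nu}&=(T\sigma+\mu n)u^\mu u^\nu+Pg^{\mu\nu}+Y(w^\mu w^\nu+\mu u^\mu w^\nu+\mu u^\nu w^\mu).
\label{const}
\end{align}
Given a closed two-form $F_{\mu\nu}$, the field $\varphi$ and a force $f_\nu$, we impose
\begin{equation}
\dd p=F,\qquad \nabla\!\cdot j=0,\qquad \nabla\!\cdot(n_au)=0,\qquad
\nabla_\mu T_{\rm fl}{}^\mu{}_\nu=j^\mu F_{\mu\nu}+P_\varphi\nabla_\nu\varphi+f_\nu .
\label{fluid}
\end{equation}
For $F=f=0$ and constant $\varphi$ this is ordinary vortex-free hydrodynamics.

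Introduce $U^\mu=u^\mu/T$ and $\Pi_\mu=T[T\sigma u_\mu+(\mu Y-n)w_\mu]$. Since $\delta T=T^2u\cdot\delta U$ and $u\cdot\delta w=-w\cdot\delta u$, Eqs.~(\ref{dP}) and (\ref{const}) become
\begin{equation}
\delta P=\Pi\cdot\delta U-j\cdot\delta p+P_a\delta z_a+P_\varphi\delta\varphi,\qquad
T_{\rm fl}{}^\mu{}_\nu=P\delta^\mu_\nu+j^\mu p_\nu+U^\mu\Pi_\nu .
\label{canon}
\end{equation}
It follows that, identically,
\begin{align}
\nabla_\mu T_{\rm fl}{}^\mu{}_\nu&=p_\nu\nabla\!\cdot j+j^\mu(\dd p)_{\mu\nu}+P_\varphi\nabla_\nu\varphi+{\cal N}_\nu,\label{ident}\\
{\cal N}_\nu&\equiv\nabla_\mu(U^\mu\Pi_\nu)+\Pi_\mu\nabla_\nu U^\mu+P_a\nabla_\nu z_a .\nonumber
\end{align}
The last of Eqs.~(\ref{fluid}) thus reads ${\cal N}_\nu=f_\nu$. Because $U\cdot\Pi=-T\sigma$,
\begin{equation}
U\cdot{\cal N}=-\nabla\!\cdot(Su)-z_a\nabla\!\cdot(n_au),
\label{UN}
\end{equation}
and so $\nabla_\mu S^\mu=-U\cdot f$.

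\subsection{Symmetric form}
\label{secsym}

We call a system for fields $\Psi$ {\it symmetric hyperbolic and causal} if it can be written as
\[
Q^\mu(\delta\Psi,\nabla_\mu\Psi)=(\text{terms without derivatives})\quad\text{for all }\delta\Psi,
\]
where $Q^\mu$ is a symmetric bilinear form and $-k_\mu Q^\mu$ is positive definite for every future-directed timelike $k^\mu$.

Take $\Psi=(U,p,z_a)$ and regard $F$, $\varphi$, $\nabla\varphi$ and $f$ as given. The evolution equations are
\begin{equation}
{\cal N}_\nu=f_\nu,\qquad\nabla\!\cdot j=0,\qquad U^\mu(\dd p-F)_{\mu\nu}=0,\qquad\nabla\!\cdot(P_aU)=0 .
\label{evol}
\end{equation}
There are as many equations as unknowns. The remaining components of $\dd p=F$ are constraints. Consider the combination
\begin{equation}
\delta U^\nu{\cal N}_\nu-(U\cdot\delta p)\nabla\!\cdot j+\delta j^\nu U^\mu(\dd p)_{\mu\nu}+\delta z_a\nabla\!\cdot(P_aU).
\label{pair}
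\end{equation}
Up to terms proportional to $\nabla\varphi$, it equals $Q^\mu(\delta\Psi,\nabla_\mu\Psi)$ with
\begin{align}
Q^\mu(\delta_1,\delta_2)={}&U^\mu\left[\delta_1U\cdot\delta_2\Pi+\delta_1j\cdot\delta_2p+\delta_1z_a\,\delta_2P_a\right]\nonumber\\
&+\left\{\delta_1U^\mu(\Pi\cdot\delta_2U+P_a\delta_2z_a)-\delta_1j^\mu\,U\cdot\delta_2p+(1\leftrightarrow2)\right\}.
\label{Q}
\end{align}
The square bracket is symmetric, because the mixed derivatives of $P$ in Eq.~(\ref{canon}) commute. Hence $Q^\mu$ is symmetric. Our hypothesis on the fluid is
\begin{equation}
-k_\mu Q^\mu\ \text{ is positive definite for every future-directed timelike or null }k^\mu\neq0 .
\tag{H}
\end{equation}
This is an open condition. When it holds, the square matrix that takes Eqs.~(\ref{evol}) to the combination (\ref{pair}) is invertible, since $k_\mu Q^\mu$ is. The symmetric system is then equivalent to Eqs.~(\ref{evol}).

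\rem{Remark 1.}
At $w=0$, in the rest frame,
\begin{equation}
TQ^0=\delta T\delta S+\delta\mu\,\delta n+\delta\mu_a\delta n_a+Y|\delta\bm p|^2+(T\sigma+\mu n-\mu^2Y)|\delta\bm u|^2 .
\label{Q0}
\end{equation}
Positivity means thermodynamic stability together with positive superfluid and normal densities. As $k^\mu$ is tilted away from $u^\mu$, the form can degenerate only at a characteristic normal. So (H) adds only that the sound speeds are below that of light. At $w=0$ this is the criterion of Ref.~\cite{gav22}.

\subsection{Viscosity and thermal conduction}
\label{secvisc}

We add a symmetric tensor $\zeta^{\mu\nu}$ and a scalar $\varkappa$. They play the roles of $\tau^{\mu\nu}_{\rm diss}$ and $\varkappa_{\rm diss}$ of Ref.~\cite{g16}.

Now $p_\mu=(\mu+\varkappa)u_\mu+w_\mu$. We treat $z_0=\mu/T$ as the variable of an extra species $a=0$, and replace $P$ by $P+c_1\varkappa^2/2$ with a constant $c_1$. Equations~(\ref{canon})--(\ref{UN}), (\ref{pair}) and (\ref{Q}) still hold, with $j$ replaced by $j_{\rm s}=Yw+c_1\varkappa u$. The extra species has density $n_0=n-c_1\varkappa$ and is not conserved. The sum $j=j_{\rm s}+n_0u=nu+Yw$ is the current that enters Eqs.~(\ref{fluid}).

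Let $|\zeta|$ be the norm defined by the positive metric $h_{\mu\nu}=g_{\mu\nu}+2u_\mu u_\nu$. With another constant $c_2$, put
\begin{equation}
X=\tfrac12\zeta^{\mu\nu}U_\mu U_\nu+\tfrac12c_2T^5|\zeta|^2,\qquad
X^\mu=\frac{\partial X}{\partial U_\mu},\qquad
T_{\rm d}^{\mu\nu}=\frac{\partial X^\mu}{\partial U_\nu},\qquad
A^\mu_{\alpha\beta}=\frac{\partial X^\mu}{\partial\zeta^{\alpha\beta}} .
\label{X}
\end{equation}
We add the symmetric tensor $T_{\rm d}^{\mu\nu}$ to $T_{\rm fl}^{\mu\nu}$, and $S_{\rm d}^\mu=X^\mu-U_\nu T_{\rm d}^{\mu\nu}-\zeta^{\alpha\beta}A^\mu_{\alpha\beta}$ to $S^\mu$. The new fields obey
\begin{equation}
\left(\nabla_\mu A^\mu_{\alpha\beta},\ T^{-1}\nabla\!\cdot j_{\rm s}\right)=-{\cal M}^{-1}(\zeta,\varkappa),
\qquad {\cal M}={\cal M}_{\rm G}+\epsilon\,{\bf 1}.
\label{relax}
\end{equation}
Here ${\cal M}_{\rm G}\ge0$ is the matrix of kinetic coefficients of Ref.~\cite{g16} (Appendix~\ref{appHVBK}), ${\bf 1}$ is a fixed positive matrix built from $h_{\mu\nu}$, and $\epsilon>0$ is arbitrarily small.

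Appendix~\ref{appvisc} proves two facts. First,
\begin{equation}
\nabla_\mu S^\mu=-U\cdot f+{\cal D},\qquad {\cal D}=(\zeta,\varkappa)\cdot{\cal M}^{-1}(\zeta,\varkappa)\ge0 .
\label{entfl}
\end{equation}
Second, the enlarged system is again symmetric. Suppose that (H) holds on a compact set of inviscid states. If $c_1$ and $c_2$ are large enough, then (H) holds for the enlarged form on that set, for all sufficiently small $\zeta$ and $\varkappa$.

Below, ``the fluid'' means either the inviscid system, with ${\cal D}=0$, or the viscous one.

\section{Hydrodynamics in the presence of vortices}
\label{secvort}

\subsection{The vortex energy}

Decompose the vorticity as
\begin{equation}
F_{\mu\nu}=u_\mu E_\nu-u_\nu E_\mu+O_{\mu\nu},\qquad E_\mu=F_{\mu\nu}u^\nu,\qquad
H^\mu=\tfrac12\epsilon^{\mu\nu\lambda\eta}u_\nu F_{\lambda\eta}.
\end{equation}
Then $F^2\equiv F_{\mu\nu}F^{\mu\nu}=2(H^2-E^2)$. The HVBK equation of state is a pressure $P_{\rm G}(T,\mu,w^2,z_a,H)$ with $\partial P_{\rm G}/\partial H=-\lambda/m$. We assume
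\begin{equation}
\lambda>0,\qquad l=\partial\ln\lambda/\partial\ln H<1 .
\label{lcond}
\end{equation}
The ratio $\lambda/(mH)$ is then a decreasing function of $H$, so it can replace $H$ as a variable. We make it an independent field,
\[
\Gamma=\Gamma_0e^\varphi ,
\]
where $\Gamma_0$ is a constant. Define $\bar H(T,\mu,w^2,z_a,\varphi)$ as the value of $H$ at which $\lambda/(mH)=\Gamma$. The pressure of Sec.~\ref{secfluid} is chosen to be the Legendre transform
\begin{equation}
P=P_{\rm G}(T,\mu,w^2,z_a,\bar H)+\tfrac12\Gamma\bar H^2 .
\label{leg}
\end{equation}
The right-hand side is stationary with respect to $\bar H$. Hence $n$, $n_a$, $S$ and $Y$ are the HVBK functions evaluated at $\bar H$, and
\begin{equation}
P_\varphi=\tfrac12\Gamma\bar H^2,\qquad
P_{\varphi\varphi}=\Gamma\bar H^2\left(\frac12-\frac1{1-l}\right).
\label{Pphi}
\end{equation}
For example, if $\lambda$ is independent of $H$, then $P=P_0-\lambda^2/(2m^2\Gamma)$, where $P_0$ is the vortex-free pressure. Both for this $\lambda$ and for the logarithmic one, $\varphi$ ranges over the whole real line.

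\subsection{The equations}

We introduce a future-directed timelike current $J^\mu=n_Ju^\mu+I^\mu$, with $u\cdot I=0$. It includes the current due to the bending of the vortices. The coefficients $\alpha$, $\beta\ge0$ and $\gamma\ge0$ of Ref.~\cite{g16} define the friction matrix and the friction force,
\begin{align}
\varrho^\mu{}_\nu&=\mu\left[\alpha\,O^\mu{}_\nu-\frac{\beta}{\bar H}\,O^\mu{}_\lambda O^\lambda{}_\nu+\frac{\gamma}{\bar H}\,H^\mu H_\nu\right],\label{rho}\\
R_\nu&=n_J(\varrho I)_\nu+O_{\nu\mu}I^\mu+u_\nu\,I\cdot\varrho I .\label{R}
\end{align}
Both are smooth at $H=0$. One checks directly that
\begin{equation}
J\cdot R=0,\qquad
-u\cdot R=I\cdot\varrho I=\frac{\mu}{\bar H}\left[\beta\,|OI|^2+\gamma\,(H\cdot I)^2\right]\ge0 .
\label{Rprop}
\end{equation}

Fix constants $\chi>0$, $\ell>0$ and $\vartheta\ge0$. The proposed hydrodynamics consists of the fluid equations (\ref{fluid}), supplemented by Eq.~(\ref{relax}) in the viscous case, with
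\begin{equation}
f_\nu=R_\nu-\vartheta\,(u\cdot\nabla\varphi)\nabla_\nu\varphi,
\label{force}
\end{equation}
and of the equations
\begin{align}
\dd F=0,\qquad &\nabla_\alpha(\Gamma F^{\mu\alpha})=J^\mu-j^\mu,\label{maxw}\\
\nabla\!\cdot J=0,\qquad &\chi\,J^\mu(\dd J)_{\mu\nu}=F_{\nu\mu}J^\mu-R_\nu,\label{carr}\\
&\ell^2\,\Box\varphi=\tfrac14\Gamma F^2-P_\varphi+\vartheta\,u\cdot\nabla\varphi .\label{wave}
\end{align}
These are Maxwell's equations, the equations of a stiff fluid, and a wave equation. The vortex energy now enters only through terms of lower order, which is why its convexity no longer matters.

The total energy-momentum tensor is $T^{\mu\nu}=T_{\rm fl}^{\mu\nu}+T_F^{\mu\nu}+T_J^{\mu\nu}+T_\varphi^{\mu\nu}$, where
\begin{align}
T_F^{\mu\nu}&=\Gamma\left(F^{\mu\alpha}F^\nu{}_\alpha-\tfrac14g^{\mu\nu}F^2\right),\qquad
T_J^{\mu\nu}=\chi\left(J^\mu J^\nu-\tfrac12g^{\mu\nu}J^2\right),\nonumber\\
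T_\varphi^{\mu\nu}&=\ell^2\left[\nabla^\mu\varphi\nabla^\nu\varphi-\tfrac12g^{\mu\nu}(\nabla\varphi)^2\right].
\end{align}
By Eqs.~(\ref{maxw})--(\ref{wave}),
\begin{align*}
\nabla_\mu T_F{}^\mu{}_\nu&=-F_{\nu\mu}(J^\mu-j^\mu)-\tfrac14\Gamma F^2\nabla_\nu\varphi,\\
\nabla_\mu T_J{}^\mu{}_\nu&=F_{\nu\mu}J^\mu-R_\nu,\\
\nabla_\mu T_\varphi{}^\mu{}_\nu&=\left(\tfrac14\Gamma F^2-P_\varphi+\vartheta\,u\cdot\nabla\varphi\right)\nabla_\nu\varphi .
\end{align*}
Adding the last of Eqs.~(\ref{fluid}), and using Eqs.~(\ref{entfl}) and (\ref{Rprop}), we obtain
\begin{equation}
\nabla_\mu T^{\mu\nu}=0,\qquad
\nabla_\mu S^\mu=\frac{I\cdot\varrho I+\vartheta\,(u\cdot\nabla\varphi)^2}{T}+{\cal D}\ge0 .
\label{laws}
\end{equation}

\subsection{Hyperbolicity and causality}
\label{sechyp}

For a future-directed timelike vector $Z$, define the following forms on covectors $a,b$ and on two-forms $A,B$:
\begin{align}
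Q_1^\mu[Z](a,b)&=Z^\mu\,a\cdot b-a^\mu\,Z\cdot b-b^\mu\,Z\cdot a,\nonumber\\
Q_2^\mu[Z](A,B)&=-Z_\nu\left(A^{\mu\alpha}B^\nu{}_\alpha+B^{\mu\alpha}A^\nu{}_\alpha-\tfrac12g^{\mu\nu}A_{\alpha\beta}B^{\alpha\beta}\right).
\end{align}
They are the standard symmetrizers of the wave and Maxwell equations \cite{geroch96}. On the diagonal, $-k_\mu Q_{1,2}^\mu$ is twice the energy-momentum tensor of a massless scalar or Maxwell field, contracted with $k$ and $Z$. It is therefore positive definite for future-directed timelike $k$. Expanding the definitions gives
\begin{align}
Q_1^\mu[Z](a,\nabla_\mu b)&=a^\nu Z^\mu(\dd b)_{\mu\nu}-(Z\cdot a)\,\nabla\!\cdot b,\label{Q1}\\
Q_2^\mu[Z](A,\nabla_\mu F)&=\tfrac12A^{\alpha\beta}Z^\nu(\dd F)_{\nu\alpha\beta}+Z^\nu A_{\nu\alpha}\nabla_\mu F^{\alpha\mu}.\label{Q2}
\end{align}

Treat $\varphi_\mu=\nabla_\mu\varphi$ as an independent unknown. The evolution system consists of four blocks.

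(a) The fluid, symmetrized by $Q^\mu$ of Sec.~\ref{secfluid}.

(b) The six equations $U^\nu(\dd F)_{\nu\alpha\beta}=0$ and $\perp^\lambda{}_\mu[\nabla_\alpha(\Gamma F^{\mu\alpha})-J^\mu+j^\mu]=0$, symmetrized by $Q_2[U]$.

(c) Equations~(\ref{carr}), symmetrized by $Q_1[J]$. There are four of them, because both sides of the second are orthogonal to $J$.

(d) Equation~(\ref{wave}) together with $U^\mu(\nabla_\mu\varphi_\nu-\nabla_\nu\varphi_\mu)=0$, symmetrized by $Q_1[U]$, and the transport equation $U\cdot\nabla\varphi=U^\mu\varphi_\mu$.

Everywhere except in this transport equation we replace $\nabla_\mu\varphi$ by $\varphi_\mu$. No block then contains a derivative of the unknowns of another block. The direct sum of the symmetrizers therefore symmetrizes the whole system.

On an initial slice with unit normal $\hat t$, put $\rho_j=-\hat t\cdot j$ and $\rho_J=-\hat t\cdot J$. Let $\bm p$, $\bm j$, $\bm J$ be the spatial parts of $p$, $j$, $J$. Let $\bm E$, $\bm B$ be the electric and magnetic parts of $F$ relative to $\hat t$, and $\bm D=\Gamma\bm E$. The constraints are
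\begin{equation}
\bm B={\rm curl}\,\bm p,\qquad {\rm div}\,\bm D=\rho_J-\rho_j,\qquad \varphi_i=\partial_i\varphi .
\label{constr}
\end{equation}
Appendix~\ref{appcauchy} shows that they propagate and completes the proof of the following statement.

\rem{Theorem 1.}
{\it Assume Eq.~(\ref{lcond}), $\beta,\gamma,\vartheta\ge0$ and $\chi,\ell>0$. Call a state admissible if the fluid satisfies} (H) {\it and $J^\mu$ is future-directed timelike. The values of $F_{\mu\nu}$ and $\varphi_\mu$ are arbitrary.

(i) Solutions conserve particles and energy-momentum, and obey the second law (\ref{laws}).

(ii) The evolution system is symmetric hyperbolic and causal at every admissible state.

(iii) On a compact spacelike Cauchy surface, admissible Sobolev data of order $s>5/2$ that satisfy Eqs.~(\ref{constr}) determine a unique local solution. It depends continuously on the data. Its value at a point depends only on the data in the causal past of that point.

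(iv) Smooth admissible data that also satisfy the Einstein constraints have a local development, unique up to isometry, that solves the system coupled to Einstein's equations.}

\rem{Remark 1.}
The vortices enter (H) only through their contribution to the function $P$. Since (H) is open, it holds whenever it holds for the vortex-free liquid and that contribution is small together with its first two derivatives.

\subsection{Relation to the HVBK equations}
\label{secrel}

The relations $F=\dd p$ and $\nabla\cdot j=0$ are those of Ref.~\cite{g16}. Let $T_{\rm G}^{\mu\nu}$ and $W^\mu$ be the HVBK expressions of Appendix~\ref{appHVBK}, with the thermodynamic functions, including $\Gamma$, evaluated at $\bar H$. Put $\Xi=\vartheta\,u\cdot\nabla\varphi-\ell^2\Box\varphi$. Every solution of the inviscid system satisfies exactly
\begin{align}
\bar H^2&=H^2-E^2+2\Xi/\Gamma,\label{r1}\\
T^{\mu\nu}&=T_{\rm G}^{\mu\nu}+\Gamma(E^2u^\mu u^\nu-E^\mu E^\nu)+\Xi g^{\mu\nu}+T_J^{\mu\nu}+T_\varphi^{\mu\nu},\label{r2}\\
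E_\mu&=(\varrho I)_\mu+\frac{\chi}{n_J}\perp_\mu{}^\lambda J^\nu(\dd J)_{\nu\lambda},\label{r3}\\
I^\mu&=\perp^\mu{}_\nu\left\{nW^\nu+\nabla_\alpha\left[\Gamma(u^\nu E^\alpha-u^\alpha E^\nu)\right]\right\}.\label{r4}
\end{align}
Equation~(\ref{r1}) is Eq.~(\ref{wave}) combined with Eq.~(\ref{Pphi}). Equation~(\ref{r2}) then follows from Eq.~(\ref{leg}). Equations~(\ref{r3}) and (\ref{r4}) are the projections of Eqs.~(\ref{carr}) and (\ref{maxw}) orthogonal to $u^\mu$.

The HVBK equations are $\bar H=H$, $T^{\mu\nu}=T_{\rm G}^{\mu\nu}$ and $E=\varrho\,nW$. The corrections to them are of two kinds. Some are proportional to $\chi$, $\ell^2$ or $\vartheta$, which Theorem~1 allows to be arbitrarily small. The others contain $E^2$ or $\Gamma E$. The speed of the lines relative to the normal component is $v_{\rm L}=E/H$, so $\Gamma E\approx(\lambda/m)v_{\rm L}$. These terms describe the inertia of a line whose mass per unit length equals its tension. In ordinary units they carry a factor $1/c^2$.

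In the viscous case, Eq.~(\ref{X}) gives $T_{\rm d}^{\mu\nu}=\zeta^{\mu\nu}+O(\zeta^2)$ and $A^\mu_{\alpha\beta}=\delta^\mu_{(\alpha}U_{\beta)}+O(\zeta)$. So Eq.~(\ref{relax}) is the HVBK law (\ref{viscG}), corrected by terms of order $\epsilon$ and by the usual relaxation terms. The energy-momentum tensor differs from the HVBK one by further terms quadratic in $\zeta$ and $\varkappa$, and by $\varkappa Y(u^\mu w^\nu+u^\nu w^\mu)$. The last is a product of a viscous correction and the counterflow, and it makes the entropy law exact.

\rem{Remark 1.}
As an illustration, take circularly polarized waves along straight lines. Hold the normal component fixed and neglect background gradients. Equations~(\ref{r3}) and (\ref{r4}) give
\begin{equation}
i\omega=\left[\mu H(\beta\pm i\alpha)-i\chi\omega\right]\left[Y+\Gamma(k^2-\omega^2)\right].
\end{equation}
Without $\chi\omega$ and $\Gamma\omega^2$ this is the HVBK relation, $\omega=\mu H(\pm\alpha-i\beta)(Y+\Gamma k^2)$. With them, the propagating roots have $\omega/k\to\pm1$ at large $k$. The tension of Ref.~\cite{g16} gives $\Gamma/Y=(b^2/4)\ln(b/a)$, so the inertial correction has relative size $(b\omega)^2\ln(b/a)$.

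\subsection{Exact conservation of vortex lines}
\label{secfrozen}

For $\gamma=0$ the HVBK vorticity is frozen into a velocity field. In the system above this property is violated by the $\chi$ term of Eq.~(\ref{r3}). If $\alpha^2+\beta^2>0$, it can be kept exactly by the following variant.

Regard the second of Eqs.~(\ref{maxw}) as the definition of $J^\mu$. Introduce a future-directed timelike vector $C^\mu$ with $F_{\mu\nu}C^\nu=0$, and replace Eqs.~(\ref{R}) and (\ref{carr}) by
\begin{align}
&\nabla\!\cdot C=0,\qquad \chi\,C^\mu(\dd C)_{\mu\nu}=F_{\nu\mu}J^\mu-R_\nu,\label{frozen}\\
&R_\nu=F_{\nu\mu}\left[nu^\mu+(\varsigma E)^\mu\right],\qquad
\varsigma=\frac{\beta\bar H\perp-\,\alpha O}{\mu\bar H^2(\alpha^2+\beta^2)} .\nonumber
\end{align}
Since $\dd F=0$ and $F_{\mu\nu}C^\nu=0$, the vorticity is Lie transported along $C^\mu$. The conservation laws follow as before, with $C$ in place of $J$ in $T_J^{\mu\nu}$. The frictional heating is $-u\cdot R=E\cdot\varsigma E\ge0$.

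The pairs $(C,F)$ with $F_{\mu\nu}C^\nu=0$ form a smooth seven-dimensional manifold, also at $F=0$. Its tangent vectors obey $C^\nu\delta F_{\nu\alpha}=-\delta C^\nu F_{\nu\alpha}$. By Eqs.~(\ref{Q1}) and (\ref{Q2}), the restriction of $\chi Q_1[C]+\Gamma Q_2[C]$ to this manifold yields
\[
\delta C^\nu\left[\chi C^\mu(\dd C)_{\mu\nu}-\Gamma F_{\nu\alpha}\nabla_\mu F^{\alpha\mu}\right]-\chi(C\cdot\delta C)\nabla\!\cdot C+\tfrac12\Gamma\,\delta F^{\alpha\beta}C^\nu(\dd F)_{\nu\alpha\beta}.
\]
This is the principal part of the seven evolution equations, and a restriction of a positive form is positive. (The block is ideal magnetohydrodynamics, whose symmetrizability is known \cite{ft13}.) It replaces blocks (b) and (c). Theorem~1 therefore holds for this variant, with $C$ in place of $J$, with $E\cdot\varsigma E$ in place of $I\cdot\varrho I$, and without the constraint on ${\rm div}\,\bm D$.

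The spatial part of Eq.~(\ref{frozen}) reads
\[
O(I-\varsigma E)+(n_J-n)E=\chi\perp(C\cdot\dd C).
\]
At $\bar H=H$ the matrix $\varsigma$ is the inverse of $\varrho$ in the plane orthogonal to $H^\mu$, and $E$ lies in that plane. This is thus the HVBK friction law, up to the $\chi$ term and a term containing $n_J-n=-u_\mu\nabla_\alpha(\Gamma F^{\mu\alpha})$, which is proportional to the tension.

\section{Stability of rigid rotation}
\label{secstab}

We return to Eqs.~(\ref{force})--(\ref{wave}) and fix the metric. Let $K^\mu$ be a timelike Killing vector whose flow carries a family of compact spacelike slices without boundary into one another. Write $K=N(\hat t+\bm V)$, where $\bm V$ is tangent to the slice and $V<1$.

An {\it equilibrium} is an admissible $K$-invariant solution with $U=K$, $I=0$, constant $z_a$ ($a\ge1$), and $\zeta=\varkappa=0$. We mark it with a star. It has $R_\nu=0$, so Eq.~(\ref{carr}) gives $K^\mu[\dd(p+\chi J)]_{\mu\nu}=0$. Hence $z^*\equiv-K\cdot(p^*+\chi J^*)$ is constant. By Eq.~(\ref{laws}), the functional
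\begin{equation}
{\cal E}=\int\hat t_\mu\Big(S^\mu+K_\nu T^{\mu\nu}+z^*J^\mu+\sum_{a\ge1}z_a^*n_au^\mu\Big)\,\dd^3x\sqrt{g_\Sigma}
\end{equation}
does not increase along any solution. Here $g_\Sigma$ is the determinant of the metric of the slice.

Appendix~\ref{appvar} shows that, for data obeying Eqs.~(\ref{constr}),
\begin{equation}
{\cal E}-{\cal E}^*=\frac12\int q\;\dd^3x\sqrt{g_\Sigma}+O\!\left(\|\delta\Psi\|_\infty\|\delta\Psi\|_2^2\right).
\label{expand}
\end{equation}
Now $\Psi$ denotes all the unknowns and $\delta\Psi=\Psi-\Psi^*$. With $\dot\varphi=\hat t\cdot\nabla\varphi$, the quadratic form is
\begin{align}
\frac qN={}&\frac{q_0}{N}+\chi\left(\delta\rho_J^2+|\delta\bm J|^2-2\,\delta\rho_J\,\bm V\!\cdot\delta\bm J\right)
+\ell^2\left(\delta\dot\varphi^2+|\bm\nabla\delta\varphi|^2+2\,\delta\dot\varphi\,\bm V\!\cdot\bm\nabla\delta\varphi\right)\nonumber\\
&+\frac{|\delta\bm D|^2}{\Gamma}+\Gamma|\delta\bm B|^2-2\bm V\!\cdot(\delta\bm D\times\delta\bm B)
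-2\,\delta\varphi\,\bm E\cdot\delta\bm D+2\Gamma\,\delta\varphi\,\bm B\cdot\delta\bm B,\label{q}\\
q_0={}&-\hat t_\mu Q^\mu(\delta,\delta)-N\,\delta P_\varphi\,\delta\varphi+\tfrac12N\Gamma(\bm E^2+\bm B^2)\,\delta\varphi^2 .\nonumber
\end{align}
In $q_0$ the variations of $\Pi$, $j$ and $P_a$ include their dependence on $\varphi$.

For $l\le0$ the last term of Eq.~(\ref{q}) prevents $q$ from being positive definite at a point. The remedy is to use $\delta\bm B={\rm curl}\,\delta\bm p$ and integrate by parts. The contribution of that term to $q$ becomes
\begin{equation}
2N\Gamma\,\delta\bm p\cdot(\bm\nabla\delta\varphi\times\bm B)+2\,\delta\varphi\;\delta\bm p\cdot{\rm curl}(N\Gamma\bm B).
\label{parts}
\end{equation}
It can now be controlled by the kinetic energy of the superflow and the gradient energy of $\varphi$.

\rem{Theorem 2.}
{\it Suppose that there are continuous functions $y_1,y_2>0$ such that, at every point, the form $q_0-N(y_1|\delta\bm p|^2+y_2\,\delta\varphi^2)$ is positive definite in $\delta\varphi$ and the fluid variables, and}
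\begin{equation}
(1-V^2)\,\ell^2y_1>2\Gamma^2\bm B^2,\qquad
y_2>\frac{\Gamma\bm E^2}{1-V^2}+\frac{2\,|{\rm curl}(N\Gamma\bm B)|^2}{N^2y_1}.
\label{crit}
\end{equation}
{\it Then there are constants $r,\Lambda>0$ such that every smooth solution obeys
\[
\|\Psi(t)-\Psi^*\|_2\le\Lambda\,\|\Psi(0)-\Psi^*\|_2
\]
for as long as $\|\Psi-\Psi^*\|_\infty\le r$. Smooth solutions of the linearized equations obey the same bound for all $t\ge0$.}

\rem{Proof.}
The $\chi$ term of Eq.~(\ref{q}) is positive definite. The $\ell^2$ term is at least $(1-V^2)\ell^2|\bm\nabla\delta\varphi|^2$. The first three terms of the second line are at least $(1-V^2)|\delta\bm D|^2/\Gamma$. Adding $-2\delta\varphi\,\bm E\cdot\delta\bm D$ to them leaves at least $-\Gamma\bm E^2\delta\varphi^2/(1-V^2)$. The absolute value of expression (\ref{parts}), divided by $N$, is at most
\[
y_1|\delta\bm p|^2+\frac{2\Gamma^2\bm B^2}{y_1}|\bm\nabla\delta\varphi|^2+\frac{2|{\rm curl}(N\Gamma\bm B)|^2}{N^2y_1}\,\delta\varphi^2 .
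\]
By Eqs.~(\ref{crit}), the integrand obtained after integration by parts is non-negative. It can vanish only if $\delta\varphi$, $\bm\nabla\delta\varphi$, $\delta J$ and the fluid variations vanish. What then remains is positive definite in $\delta\dot\varphi$, $\delta\bm D$ and $\delta\bm B$. The integrand is therefore positive definite, and uniformly so on the compact slice.

For small $r$, Eq.~(\ref{expand}) now bounds ${\cal E}-{\cal E}^*$ above and below by positive multiples of $\|\delta\Psi\|_2^2$. The first claim follows because ${\cal E}$ does not increase.

For the second, take data of amplitude $\eta$ tangent to the given linear data. The constraints are imposed by solving Eqs.~(\ref{constr}) for $\bm B$, $\rho_J$ and $\varphi_i$. By Theorem~1, the solution exists on any given time interval when $\eta$ is small, and $\delta\Psi/\eta$ tends to the linear solution. Let $\eta\to0$ in the bound. $\square$

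\rem{Remark 1.}
The hypotheses can be satisfied with $l\le0$. Take the static spacetime $\mathbb R\times S^3$ of radius $\cal R$, and let the fluid rotate with speed $V$ along a unit Hopf vector field $\bm e$, for which ${\rm curl}\,\bm e=2\bm e/{\cal R}$. Let the vortex energy depend on $H$ only.

All scalars are constant, $\bm E=0$ and $\bm B=H\bm e$, with $H=\bar H$. The counterflow points against the rotation. The conditions $I=0$ and $\bm B={\rm curl}\,\bm p$ are solved by
\[
V=\frac1\mu\left(|w|+\frac{\Gamma H^2}{Y|w|}\right),\qquad
{\cal R}=\frac{2\Gamma H}{Y|w|\sqrt{1-V^2}} ,
\]
and the other equations hold by symmetry. By Eq.~(\ref{Pphi}), $y_2$ can be any positive number below $\Gamma H^2/(1-l)$. A suitable $y_1$ exists by (H), and by Eq.~(\ref{Q0}) it can be taken close to $Y$ when $V$ and $w$ are small. Conditions~(\ref{crit}) reduce to
\begin{equation}
(1-V^2)\,\ell^2y_1>2\lambda^2/m^2,\qquad {\cal R}^2y_1>8(1-l)\Gamma .
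\label{critex}
\end{equation}
The second holds, with $V$ small, whenever $\Gamma H^2/(Y\mu)\ll|w|\ll(\Gamma H^2/Y)^{1/2}$. This range is not empty if the vortex energy is small compared with $Y\mu^2$. It means that the system is much larger than the intervortex distance.

\rem{Remark 2.}
The first of conditions (\ref{critex}) is a lower bound on $\ell$. Near this bound, and for flows varying on a length $L$, the $\ell^2$ term changes Eq.~(\ref{r1}) by a relative amount of order $(b/L)^2\ln(b/a)$. Stability at all wavelengths thus requires a substantial change of HVBK theory only within a few intervortex distances, where the coarse-grained description does not apply.

\section{Conclusions}
\label{secconcl}

We have constructed a causal, symmetric hyperbolic hydrodynamics that contains the equation of state and all the kinetic coefficients of relativistic HVBK theory \cite{g16}. The main step is to make the ratio of tension to vorticity a propagating field. This removes the convexity condition on the vortex energy. In contrast to the ordered-array formulation of Ref.~\cite{fmg26}, no condition on the vorticity is needed. We have also proved local well-posedness, with gravity included, and a stability theorem for rigid rotation.

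The results have the following limits. The parameters $\chi$, $\ell$, $\vartheta$, $\epsilon$, $c_1$ and $c_2$ are regulators and have not been derived microscopically. Equations~(\ref{r1})--(\ref{r4}) are exact identities, but we have not proved that solutions converge when the regulators are removed. Hyperbolicity of the viscous sector is established for small viscous corrections only. Theorem~2 concerns a fixed metric and slices without boundary, and it has not been extended to the variant of Sec.~\ref{secfrozen}. An application to a whole neutron star will also need conditions at the boundary of the superfluid region, as well as pinning and the magnetic field.

\appendix

\section{Relativistic HVBK equations}
\label{appHVBK}

In our notation the equations of Ref.~\cite{g16} are $F=\dd p$, $\nabla\cdot j=0$, $\nabla_\mu T_{\rm G}^{\mu\nu}=0$ and
\begin{equation}
E_\mu=\varrho_{\mu\nu}\,nW^\nu,\qquad nW^\mu=Yw^\mu+\nabla_\alpha(\Gamma O^{\mu\alpha}),\qquad \Gamma=\frac{\lambda}{mH}.
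\end{equation}
Here $\varrho$ is given by Eq.~(\ref{rho}) with $\bar H=H$, and $p=(\mu+\varkappa_{\rm diss})u+w$. The energy-momentum tensor is
\begin{align}
T_{\rm G}^{\mu\nu}={}&(T\sigma+\mu n)u^\mu u^\nu+P_{\rm G}g^{\mu\nu}+Y(w^\mu w^\nu+\mu u^\mu w^\nu+\mu u^\nu w^\mu)\nonumber\\
&+\Gamma\left(F^{\mu\alpha}F^\nu{}_\alpha+E^\mu E^\nu-E^2u^\mu u^\nu\right)+\tau^{\mu\nu}_{\rm diss}.
\end{align}
The dissipative corrections have the form
\begin{equation}
(\tau_{\rm diss},\varkappa_{\rm diss})=-{\cal M}_{\rm G}\left(\nabla_{(\alpha}U_{\beta)},\ T^{-1}\nabla\!\cdot(Yw)\right).
\label{viscG}
\end{equation}
The symmetric matrix ${\cal M}_{\rm G}$ has three blocks. The shear viscosity acts on the traceless spatial part of $\nabla_{(\alpha}U_{\beta)}$, and the thermal conductivity acts on its mixed part. The bulk viscosities $\xi_1=\xi_4$, $\xi_2$ and $\xi_3$ act on the pair $\nabla\cdot u$, $\nabla\cdot(Yw)$. The inequalities imposed in Ref.~\cite{g16} say that ${\cal M}_{\rm G}\ge0$.

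\section{The viscous sector}
\label{appvisc}

{\it Entropy.} By Eq.~(\ref{ident}), the momentum equation now reads
\begin{equation}
{\cal N}_\nu+\nabla_\mu T_{\rm d}{}^\mu{}_\nu=f_\nu-p_\nu\nabla\!\cdot j_{\rm s}+n_0u^\mu F_{\mu\nu}.
\label{Nvisc}
\end{equation}
Contract it with $U^\nu$, and use Eq.~(\ref{UN}) and $\nabla\cdot(n_0u)=-\nabla\cdot j_{\rm s}$. This gives
\[
\nabla\!\cdot(Su)=U_\nu\nabla_\mu T_{\rm d}^{\mu\nu}-U\cdot f-(\varkappa/T)\nabla\!\cdot j_{\rm s}.
\]
Definitions~(\ref{X}) imply $\nabla\cdot S_{\rm d}=-U_\nu\nabla_\mu T_{\rm d}^{\mu\nu}-\zeta^{\alpha\beta}\nabla_\mu A^\mu_{\alpha\beta}$. Adding the two relations and using Eq.~(\ref{relax}) gives Eq.~(\ref{entfl}).

{\it Symmetry.} By Eq.~(\ref{relax}), the divergences of $j_{\rm s}$, $n_0u$ and $A$ equal expressions without derivatives. So does the right-hand side of Eq.~(\ref{Nvisc}). Add $\delta U_\nu\nabla_\mu T_{\rm d}^{\mu\nu}+\delta\zeta^{\alpha\beta}\nabla_\mu A^\mu_{\alpha\beta}$ to the combination (\ref{pair}). This adds to $Q^\mu$ the Hessian of $X^\mu$ with respect to $(U,\zeta)$, which is symmetric.

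{\it Positivity.} Work at $\zeta=\varkappa=0$. We first show that the new form agrees with the inviscid one when $\delta\zeta=\delta\varkappa=0$. In that case $z_0=-U\cdot p$. Label the quantities of the enlarged description by ``e''. Then $\Pi=\Pi_{\rm e}-Tnp$ and $j=j_{\rm s}+nu$, so that
\[
{\cal N}_\nu={\cal N}_{{\rm e}\,\nu}-p_\nu\nabla\!\cdot(nu)-nu^\mu(\dd p)_{\mu\nu}.
\]
Insert these relations into the inviscid combination (\ref{pair}). The terms with $n\,\dd p$ cancel, and the other terms with $n$ add up to $\delta z_0\nabla\cdot(nu)$. The result is the enlarged combination, as claimed.

Next we find the dependence on $c_1$ and $c_2$. Since $\varkappa=-T(U\cdot p+z_0)$, Eq.~(\ref{Q}) shows that $c_1$ contributes $c_1U^\mu\delta\varkappa^2$. The constant $c_2$ contributes
\[
c_2T^6\left[5u^\mu|\delta\zeta|^2+8\perp^\mu{}_\alpha\,\delta\zeta^{\alpha\nu}h_{\nu\beta}\,\delta\zeta^{\beta\lambda}u_\lambda\right].
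\]
The second vector in the bracket is spatial and has length at most $4|\delta\zeta|^2$. For timelike or null $k$ with $k\cdot u=-1$, these two contributions to $-k_\mu Q^\mu$ are therefore at least $c_1\delta\varkappa^2/T+c_2T^6|\delta\zeta|^2$.

All other terms are independent of $c_1$ and $c_2$. On a compact set of states they are bounded, and by (H) they are uniformly positive on the subspace $\delta\zeta=\delta\varkappa=0$. The Cauchy--Schwarz inequality gives positivity of the whole form for large $c_1$ and $c_2$. By continuity it persists for small $\zeta$ and $\varkappa$.

\section{The Cauchy problem}
\label{appcauchy}

We use the standard existence theorem \cite{kato75}. A quasilinear symmetric hyperbolic system in three space dimensions with smooth coefficients has a unique local solution for Sobolev data of order $s>5/2$ with values in a compact subset of its state space. The solution depends continuously on the data. Since $-k_\mu Q^\mu$ is positive for all future-directed timelike $k$, the local energy estimate confines the domain of dependence to the causal past \cite{geroch96}.

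It remains to show that a solution of the evolution system solves all the equations. If a form $\Omega$ satisfies $U\cdot\Omega=0$ and $U\cdot\dd\Omega=0$, then its Lie derivative along $U$ vanishes. If its pullback to the initial slice is also zero, then $\Omega=0$ everywhere. We apply this observation successively to
\[
\Omega=\dd(\varphi_\mu\dd x^\mu),\qquad \dd\varphi-\varphi_\mu\dd x^\mu,\qquad \dd F,\qquad \dd p-F .
\]
In each case $U\cdot\Omega=0$ is an evolution equation. The form $\dd\Omega$ vanishes either identically or by the preceding step. The initial pullbacks vanish by Eqs.~(\ref{constr}).

By the evolution equations, the vector $\nabla_\alpha(\Gamma F^{\mu\alpha})-J^\mu+j^\mu$ equals $\psi U^\mu$ for some scalar $\psi$. Its divergence vanishes, because $F$ is antisymmetric and $J$ and $j$ are conserved. Initially $\psi=0$ by Eqs.~(\ref{constr}), so $\psi=0$ throughout. The last of Eqs.~(\ref{fluid}) now follows from Eq.~(\ref{ident}). In the variant of Sec.~\ref{secfrozen}, the form $\dd F$ is transported along $C$ and the last step involving $\psi$ is not needed.

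Finally, in harmonic coordinates Einstein's equations form a symmetric hyperbolic system for $(g,\partial g)$. The source $T^{\mu\nu}$ contains no derivatives of our unknowns, and our equations contain the metric only through $g$ and $\partial g$. The combined system is therefore symmetric hyperbolic. The argument above applies for any metric and gives $\nabla_\mu T^{\mu\nu}=0$. The Bianchi identity then propagates the harmonic gauge condition, and uniqueness up to isometry follows in the usual way \cite{cb09}.

\section{Expansion of the Lyapunov functional}
\label{appvar}

Define the fluid current
\begin{equation}
e^\mu=-S^\mu-K^\nu T_{\rm fl}{}^\mu{}_\nu-\sum_{a\ge1}z_a^*n_au^\mu+(K\cdot p^*)j^\mu-(K^\mu j^{*\nu}-j^{*\mu}K^\nu)p_\nu+K^\mu P_\varphi^*\,\varphi .
\end{equation}
Let $\Delta$ denote the difference from equilibrium. Using Eq.~(\ref{canon}) and $Su^\mu=-(U\cdot\Pi+z_aP_a)U^\mu$, the variation about an arbitrary state is
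\begin{align}
\delta e^\mu={}&\Delta U^\nu\,\delta(U^\mu\Pi_\nu)+\Delta U^\mu(\Pi\cdot\delta U+P_a\delta z_a)+\Delta z_a\,\delta(P_aU^\mu)\nonumber\\
&+K^\mu\Delta j\cdot\delta p-\Delta j^\mu\,K\cdot\delta p-\delta j^\mu\,K\cdot\Delta p-K^\mu\Delta P_\varphi\,\delta\varphi .
\end{align}
In the viscous case $j$ is replaced here by $j_{\rm s}$, the sum includes $a=0$ with $z_0^*=-K\cdot p^*$, and one adds $\Delta U_\nu\delta T_{\rm d}^{\mu\nu}+\zeta^{\alpha\beta}\delta A^\mu_{\alpha\beta}$. In both cases the first variation vanishes at equilibrium. The second variation is $Q^\mu(\delta,\delta)-K^\mu\delta P_\varphi\delta\varphi$.

The integrand of $\cal E$ equals $-\hat t\cdot e+{\cal H}$, where
\begin{align}
{\cal H}={}&-(K\cdot p^*)\rho_j+N(\bm j^*-\rho_j^*\bm V)\cdot\bm p-NP_\varphi^*\varphi-z^*\rho_J
+N\left[\frac{\bm D^2}{2\Gamma}+\frac{\Gamma\bm B^2}{2}-\bm V\!\cdot(\bm D\times\bm B)\right]\nonumber\\
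&+\frac{N\chi}{2}\left(\rho_J^2+\bm J^2-2\rho_J\bm V\!\cdot\bm J\right)
+\frac{N\ell^2}{2}\left(\dot\varphi^2+|\bm\nabla\varphi|^2+2\dot\varphi\,\bm V\!\cdot\bm\nabla\varphi\right).
\end{align}
In equilibrium $\bm J=\rho_J\bm V$ and $\dot\varphi=-\bm V\cdot\bm\nabla\varphi$. The terms of $\Delta{\cal H}$ that are linear in the deviations therefore form three groups, with all coefficients taken at equilibrium:
\begin{align*}
&(K\cdot p)(\Delta\rho_J-\Delta\rho_j)+N(\bm E+\bm V\times\bm B)\cdot\Delta\bm D,\\
&N(\bm j-\rho_j\bm V)\cdot\Delta\bm p+N(\Gamma\bm B-\bm V\times\bm D)\cdot\Delta\bm B,\\
&N\left(\tfrac14\Gamma F^2-P_\varphi\right)\Delta\varphi+N\ell^2(\bm\nabla\varphi+\dot\varphi\bm V)\cdot\bm\nabla\Delta\varphi .
\end{align*}
The stationary forms of $F=\dd p$, Eq.~(\ref{maxw}) and Eq.~(\ref{wave}) are, respectively,
\begin{align*}
\bm\nabla(K\cdot p)&=N(\bm E+\bm V\times\bm B),\\
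{\rm curl}\left[N(\Gamma\bm B-\bm V\times\bm D)\right]&=-N(\bm j-\rho_j\bm V),\\
\ell^2\,{\rm div}\left[N(\bm\nabla\varphi+\dot\varphi\bm V)\right]&=N\left(\tfrac14\Gamma F^2-P_\varphi\right).
\end{align*}
The constraints (\ref{constr}) are linear in the variables used here, so they hold exactly for the differences. Together with the last three equations they turn each group into a total divergence, which integrates to zero. The Hessians of $-\hat t\cdot e$ and ${\cal H}$ add up to Eq.~(\ref{q}), and Taylor's theorem gives Eq.~(\ref{expand}).

\end{document}
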